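\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[mathscr]{eucal}
\allowdisplaybreaks

\newcommand{\qwB}{\mathsf{qw}\kern-1.5pt\mathscr{B}}
\newcommand{\oC}{\mathbb{C}}
\newcommand{\oZ}{\mathbb{Z}}
\newcommand{\Lau}{\mathscr{L}}
\newcommand{\Sp}[1]{\mathscr{S}^{#1}}
\newcommand{\Irr}[1]{\mathscr{D}^{#1}}
\newcommand{\Bethe}{\mathscr{C}}
\newcommand{\Base}{\mathsf{B}}
\newcommand{\CM}{\mathsf{CM}}
\newcommand{\tm}{\mathsf{t}}
\newcommand{\sm}{\mathsf{s}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\bref}[1]{\textup{\textbf{\ref{#1}}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{lemma}[subsubsection]{Lemma}
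\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}

\begin{document}

\title[Universal Bethe ansatz]{Quantum walled Brauer algebra: universal
Bethe ansatz, completeness, and Jordan cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the spectrum of the universal transfer matrix of the quantum
walled Brauer algebra, for every $q$ that is not a root of unity and
every value of the loop parameter. The Bethe equations form a finite
system whose size is independent of the rank: they say that two plane
curves coincide up to lines. We prove that they are complete for all
nonresonant chains, homogeneous or not. The solutions attached to a
Specht module with $f$ arcs are parametrized by the $q$-Calogero--Moser
space of $f$ particles and an affine space, and each has exactly one
eigenvector in that module. At the nonsemisimple points, we distribute
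the solutions among the simple modules and, for generic inhomogeneities,
find the Jordan cells and the spectra of all $U_qg\ell(M|M')$ chains of
mixed tensors.
\end{abstract}

\maketitle

\section{Introduction}
We solve the spectral problem for the open spin chain associated with the
quantum walled Brauer algebra $\qwB_{m,n}$. The algebra depends on $q$
and on a second parameter $\vartheta$, to be thought of as $q^N$ with a
complex rank $N$. For $\vartheta=q^{M-M'}$, it acts on mixed tensor
products of the natural $U_qg\ell(M|M')$ module and its dual. Semikhatov
and Tipunin~\cite{ST} constructed a ``universal transfer matrix'' with
coefficients in $\qwB_{m,n}$. They asked for a Bethe ansatz that
diagonalizes it, and for the way this ansatz descends to the individual
$U_qg\ell(M|M')$ chains.

The difficulty is that the nested Bethe ansatz for $g\ell(N)$ has $N-1$
levels. If only the natural module occurs in the chain, then all but
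finitely many levels are empty and the rank is irrelevant. But each arc
joining a site to a dual site puts a Bethe root on \textit{every} level,
so there is no system of nested equations to write down at complex $N$.

We show that all the middle levels together amount to one pair of
$f\times f$ matrices, where $f$ is the number of arcs, subject to
\begin{equation}\label{CM}
  \rk\bigl(UV-q^2VU-1+q^2\bigr)\leq1,\qquad \det(1-UV)\neq0 .
\end{equation}
The Bethe roots on level $r$ are given by the eigenvalues of
$q^rU+q^{-r}V$, which makes sense for complex $r$. For any $q$ that is
not a root of unity, we obtain
\begin{itemize}
\item[(i)] a finite system of equations whose solutions are exactly the
  eigenvalues of the universal transfer matrix, for every $\vartheta$ and
  all nonresonant inhomogeneities, coinciding ones included
  (Theorem~\bref{Thm:main});
\item[(ii)] a parametrization of the solutions, their multiplicities in
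  the Specht modules they label, and the uniqueness of eigenvectors; for
  $\vartheta^2\notin q^{2\oZ}$, it follows that the transfer matrix
  generates a maximal commutative subalgebra (the same theorem);
\item[(iii)] for $\vartheta^2\in q^{2\oZ}$, the spectra of the simple
  modules and, for generic inhomogeneities, the Jordan cells of the
  transfer matrix and its spectrum on each $U_qg\ell(M|M')$ chain
  (Theorem~\bref{Thm:special}).
\end{itemize}

The standard of completeness that we aim at was set by Mukhin, Tarasov,
and Varchenko~\cite{MTV1,MTV2}, who identified the algebras of conserved
charges of rational $g\ell(N)$ models with rings of functions on the
fibers of Wronski maps. Chernyak, Leurent, and Volin~\cite{CLV} extended
this to rational supersymmetric chains of natural modules. For open chains
of a fixed rank, nested Bethe equations were derived in~\cite{BR}, and the
commuting families for Hecke algebras were studied in~\cite{IK}. The work
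closest to ours is that of Feigin, Rybnikov, and Uvarov~\cite{FRU}, who
treat the Gaudin model at complex rank. For a class of representations,
they present its algebra of Hamiltonians by conditions on the infinitely
many coefficients of a pseudodifferential operator, for all but finitely
many values of the rank. We work with the spin chain itself, our system is
finite, and no value of the rank is excluded.

Several ideas used below have a history. The level of the nested Bethe
ansatz was interpreted as the discrete time of a classical many-body
system in~\cite{NRK,KLWZ}. That residues of a transfer matrix behave as
classical momenta is the content of the quantum--classical duality
(see~\cite{GZZ}, and~\cite{KSS} for open chains). Our determinant has the
form of the classical limit of a difference operator of Rains~\cite{Ra}.
Condition~\eqref{CM} defines a version of the Calogero--Moser space
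\cite{Wi,CN,Ob}, and the linear algebra in~\bref{lemma:factor} is
suggested by sheaves on noncommutative planes~\cite{NS}. None of the
results mentioned in this paragraph is assumed in the proofs.

The plan is as follows. In Sec.~\ref{sec:chain}, we introduce
inhomogeneities and express the transfer matrix through commuting momenta.
In Sec.~\ref{sec:equations}, we write the Bethe equations and state the
main theorem. In Sec.~\ref{sec:identity}, we prove that every eigenvalue
satisfies the equations. In Sec.~\ref{sec:solve}, we parametrize the
solutions, and in Sec.~\ref{sec:complete} we deduce completeness.
Section~\ref{sec:special} deals with the nonsemisimple case. The facts
needed about the Calogero--Moser space are proved in the appendix.

\section{The universal chain}\label{sec:chain}
Throughout, $q\in\oC^\times$ is not a root of unity,
$\vartheta\in\oC^\times$, and
\begin{equation*}
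  [z]=z+z^{-1},\qquad \{z\}=z-z^{-1},\qquad
  \omega(x)=\frac{qx-q^{-1}}{x-1}.
\end{equation*}
We set $\Lau=\oC[z,z^{-1}]$ and $A=[z]$. A polynomial in $A$ is always
written as a function of $z$. For $F\in\Lau$, we put
$F^\pm(z)=F(q^{\pm1}z)$ and $F^*(z)=F(1/z)$. The sign $\propto$ means
equality up to a nonzero constant.

\subsection{The algebra}
We work in the category of tangles of \cite[Sec.~2]{ST}, whose objects are
words in two colors, $\bullet$ and $\circ$. Let $X^+$ and $X^-$ be the
positive and negative crossings. Their difference $X^+-X^-$ is $\{q\}$
for equal colors and $-\{q\}\coev\circ\ev$ for different colors. Closing
one strand of a one-color crossing $X^\pm$ gives $\vartheta^{\pm1}$, and a
loop is $\{\vartheta\}/\{q\}$.\footnote{The parameters of \cite{ST} are
thus $(\alpha,\beta,\kappa,\kappa')=(q,-q^{-1},\vartheta^{-1},
\vartheta^{-1})$ and $\theta=-\vartheta^{-2}$. This can always be arranged
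by rescaling. We use the letters $\alpha$ and $\beta$ for a different
purpose.} The algebra $\qwB_{m,n}$ consists of the endomorphisms of
$\bullet^m\circ^n$. We number the $L=m+n$ sites from left to right.

\subsubsection{Specht modules}\label{specht}
The Specht (cell) modules $\Sp{\lambda,\mu}$ are labeled by pairs of Young
diagrams with $m-|\lambda|=n-|\mu|=f\geq0$. They are defined over
$\oC[\vartheta^{\pm1}]$. For $\vartheta^2\notin q^{2\oZ}$, the algebra is
semisimple and they are its simple modules~\cite{RS}.

The Jucys--Murphy element $J_i$ is the double braiding of the $i$th strand
with all strands to its right. By \cite[Theorem~5.7]{ST}, the joint
eigenvalues of the $J_i$ on $\Sp{\lambda,\mu}$ correspond to the following
paths from $(\emptyset,\emptyset)$ to $(\lambda,\mu)$. The sites are read
from right to left. A white site adds a box to the second diagram, and a
black site either adds a box to the first diagram or removes one from the
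second. If $c$ is the content of this box (column minus row), then the
eigenvalue of $J_i$ is $q^{2c}$ for an added box and
$\vartheta^{-2}q^{-2c}$ for a removed one. For
$\vartheta^2\notin q^{2\oZ}$, different paths give different joint
eigenvalues.

\subsection{Baxterized crossings}\label{crossings}
We set
\begin{equation*}
  \check R(x)=\frac{yX^+-X^-}{y-1},\qquad
  y=\begin{cases}x&\text{for equal colors},\\
  \vartheta x&\text{for different colors}.\end{cases}
\end{equation*}
Let $R(x)$ be $\check R(x)/\omega(x)$ for equal colors and $\check R(x)$
otherwise. A subscript $i$ refers to positions $i$ and $i+1$. The only
pole of $R(x)$ is at $x=q^{-2}$ for equal colors and at $x=\vartheta^{-1}$
otherwise. In the second case, the residue is a multiple of
$\coev\circ\ev$.

These are the morphisms of \cite[Sec.~3.1]{ST} with $u=v=\vartheta^{-1}$.
They satisfy the Yang--Baxter equation for all colors, and
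\begin{equation}\label{unitarity}
  R(x)R(1/x)=1,\qquad R(x)R(x')=R(x')R(x).
\end{equation}
For equal colors, $R(1)=1$. A quarter turn interchanges $X^+$ and $X^-$,
and hence takes $\check R$ to $\check R$ with $y$ replaced by $1/y$. We
call this the \textit{rotation rule}.

\subsection{Momenta}\label{momenta}
A \textit{configuration} is a word of length $L$ with an inhomogeneity
$a_i\in\oC^\times$ at each site. The affine Weyl group of type $C_L$ acts
on configurations: $\sigma_i$ swaps sites $i$ and $i+1$ for $0<i<L$, while
$\sigma_0$ and $\sigma_L$ invert $a_1$ and $a_L$. We assign the morphism
$R_i(a_i/a_{i+1})$ to $\sigma_i$ and the identity to $\sigma_0$ and
$\sigma_L$. By the Yang--Baxter equation and~\eqref{unitarity}, this
respects the Coxeter relations (cf.~\cite{Ch}).

Translations fix every configuration, and therefore give commuting
endomorphisms. The basic ones are the \textit{momenta}
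\begin{multline*}
  p_i=R_{i-1}(a_i/a_{i-1})\cdots R_1(a_i/a_1)\,
  R_1(a_ia_1)\cdots R_{i-1}(a_ia_{i-1})\\
  \times R_i(a_ia_{i+1})\cdots R_{L-1}(a_ia_L)\,
  R_{L-1}(a_i/a_L)\cdots R_i(a_i/a_{i+1}).
\end{multline*}
They are \textit{covariant} under the finite Weyl group
$\langle\sigma_1,\dots,\sigma_L\rangle$: the assigned morphisms conjugate
the momentum of a site to the momentum of the same site in the new
configuration, or to its inverse if the inhomogeneity has been inverted.

\subsubsection{The Jucys--Murphy limit}\label{JM-limit}
Let $k_i$ be the number of sites to the right of site $i$ that have its
color. As $a_1\to\infty$, we have $p_1\to q^{-2k_1}J_1$. The other momenta
tend to those of the chain $2,\dots,L$, because their two crossings with
the first strand become mutually inverse. Similarly, as all
$a_i/a_{i+1}$ and $a_L$ tend to infinity,
\begin{equation*}
  p_i\to q^{-2k_i}J_i,\qquad 1\leq i\leq L .
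\end{equation*}
Hence, for generic $\vartheta$ and $a_i$, the momenta have simple joint
spectrum on each $\Sp{\lambda,\mu}$.

\subsection{The transfer matrix}
We add a black strand in position $0$ and close it on the left, as
in~\cite{Sk,ST}:
\begin{equation*}
  \tm(z)=\tr_0\;\check R_0(za_1)\cdots\check R_{L-1}(za_L)\,
  \check R_{L-1}(z/a_L)\cdots\check R_0(z/a_1).
\end{equation*}
Let $P_\bullet(z)$ and $P_\circ(z)$ be the products of $[z]-[a_i]$ over
the black and over the white sites. Let $t_0(z)$ be the eigenvalue of
$\tm(z)$ on the one-dimensional module $\Sp{(m),(n)}$, where all the $p_i$
are equal to~$1$.

\begin{lemma}\label{lemma:t}
We have
\begin{equation*}
  \tm(z)=t_0(z)+\frac{\{z\}\{\vartheta z\}}
  {P_\bullet(z)P_\circ(\vartheta z)}\,\sm(z),
\end{equation*}
where $\sm(z)$ is a Laurent polynomial in $z$, $\vartheta$, and the $a_i$
that involves only $z^k$ with $|k|\leq L-2$. Put
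\begin{equation}\label{eta}
  \eta_\bullet(z)=\frac{\{qz\}\,\sm(z)}
  {P_\bullet(q^2z)P_\circ(\vartheta z)},\qquad
  \eta_\circ(z)=\frac{\{qz\}\,\sm(\vartheta^{-1}z^{-1})}
  {P_\circ(q^2z)P_\bullet(\vartheta z)}.
\end{equation}
Then, for generic parameters and with $\eta$ of the color of site $i$,
\begin{equation}\label{eta-p}
  1+\{z\}\eta(z)=p_i^{\pm1}\quad\text{at}\quad z=a_i^{\pm1}.
\end{equation}
\end{lemma}

To prove this, we take the parameters generic. The Yang--Baxter equation
and~\eqref{unitarity} show that the morphisms assigned to the finite Weyl
group intertwine the transfer matrices. By the rotation rule,
$\tm(\vartheta^{-1}z^{-1})$ is the mirror image of $\tm(z)$, with a white
strand closed on the right:
\begin{equation}\label{mirror}
  \tm(\vartheta^{-1}z^{-1})=\tr_{L+1}\;
  \check R_L(z/a_L)\cdots\check R_1(z/a_1)\,
  \check R_1(za_1)\cdots\check R_L(za_L).
\end{equation}
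By~\eqref{unitarity}, both expressions are scalar at $z=\pm1$. So
$\tm(z)-t_0(z)$ vanishes at the zeros of $\{z\}\{\vartheta z\}$. Also,
$P_\bullet(z)P_\circ(\vartheta z)\tm(z)$ is a Laurent polynomial involving
only $z^k$ with $|k|\leq L$. This gives the first assertion.

Let site $1$ be black. At $z=a_1$, the polar part of $\check R_0(z/a_1)$
is that of the scalar $\omega(z/a_1)$. Moreover,
\begin{equation*}
  \tr_0\check R_0(a_1^2)=\frac{\{\vartheta a_1\}}{\{qa_1\}}\,\omega(a_1^2),
  \qquad \omega(za)\omega(z/a)=\frac{[q^2z]-[a]}{[z]-[a]}.
\end{equation*}
Hence $\tm(z)$ has the same polar part at $a_1$ as
$\frac{\{\vartheta z\}P_\bullet(q^2z)}{\{qz\}P_\bullet(z)}\,p_1$.
Subtracting $t_0(z)$ replaces $p_1$ by $p_1-1$, which
gives~\eqref{eta-p} at $z=a_1$. The same calculation with~\eqref{mirror}
applies to a white site in position $L$. The other cases follow by
covariance.

\subsubsection{}
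The $2L$ values~\eqref{eta-p} determine $\sm(z)$, and therefore its
coefficients commute. We let $\Bethe\subset\qwB_{m,n}$ be the algebra that
they generate. An \textit{eigenvalue} always means a joint eigenvalue
$s(z)$ of these coefficients, and a \textit{root space} is a joint
generalized eigenspace.

\section{Universal Bethe equations}\label{sec:equations}
In this section, we attach a plane curve to each color. The Bethe
equations compare the two curves.

\subsection{Nonresonant parameters}
We call $b=(\vartheta,P_\bullet,P_\circ)$ \textit{nonresonant} if each of
the pairs
\begin{equation*}
  \bigl(P_\bullet(z),P_\bullet(q^2z)\bigr),\qquad
  \bigl(P_\circ(z),P_\circ(q^2z)\bigr),\qquad
  \bigl(P_\bullet(z),P_\circ(\vartheta z)\bigr)
\end{equation*}
is coprime in $\Lau$. These $b$ form a smooth irreducible affine variety
$\Base$ of dimension $L+1$. On $\Base$, formulas~\eqref{eta} define
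residue classes $\eta_\bullet\bmod P_\bullet$ and
$\eta_\circ\bmod P_\circ$. The factor $\{qz\}$ is invertible modulo either
polynomial, so the Chinese remainder theorem recovers $\sm(z)$ from the
two classes.

\subsubsection{Example}
Up to a constant factor and a rescaling of $z$, the transfer matrix
$\mathscr{A}_{m,n}(z,\rho z)$ of \cite{ST}, with parameters $u$ and
$v=-\theta/u$, is our $\tm(z)$ for the homogeneous chain with black
inhomogeneities $\sqrt\rho$ and white inhomogeneities
$\vartheta u\sqrt\rho$. It is nonresonant if $\rho$ and $\rho u/v$ differ
from $q^{\pm2}$, and $u$, $v$, $\rho u$, and $v/\rho$ differ from~$1$.

\subsection{One-color data and their curves}\label{data}
A \textit{datum of size $m$} is a pair $(P,\eta)$, where $P$ is a monic
polynomial in $A$ of degree $m$ with $P(z)$ and $P(q^2z)$ coprime, and
$\eta\in\Lau/P$ satisfies
\begin{equation}\label{inversion}
  \frac{\eta-\eta^*}{\{z\}}=\eta\eta^*\pmod P.
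\end{equation}
At a simple zero $a\neq\pm1$ of $P$, this says that $p=1+\{z\}\eta$
satisfies $p(a)p(1/a)=1$. We define a $\oC[A]$-linear map
\begin{equation*}
  \pi:\Lau\to\Lau/P,\qquad \pi(F)=\frac{F-F^*}{\{z\}}+\eta F.
\end{equation*}
If $\eta=\eta_0+\eta_1z$ with $\eta_0,\eta_1\in\oC[A]/P$, then the matrix
of $\pi$ in the basis $1,z$ is
$\left(\begin{smallmatrix}\eta_0&1-\eta_1\\
\eta_1&\eta_0+A\eta_1\end{smallmatrix}\right)$.
Its entries generate the unit ideal, and~\eqref{inversion} says that its
determinant is zero. So the image $E$ of $\pi$ is a direct summand, free
of rank one over $\oC[A]/P$. In particular, $\dim E=m$.

For $\phi=\alpha z+\beta z^{-1}+\gamma$, we set
\begin{equation}\label{Delta}
  \Delta(\phi)=\Delta(\alpha,\beta,\gamma)
  =\det\bigl(\oC[A]_{<m}\to E,\ \ g\mapsto\pi(\phi g^+)\bigr).
\end{equation}
This is a form of degree $m$, defined up to a constant factor. We show
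in~\bref{lemma:Wr} that it is never zero.

\subsection{The equations}
Put $\bar\phi(z)=\phi(\vartheta^{-1}z^{-1})$, and for any form $G$, put
\begin{equation*}
  \bar G(\phi)=G(\bar\phi)=G(\vartheta\beta,\vartheta^{-1}\alpha,\gamma).
\end{equation*}
Let $s(z)=\sum_{|k|\leq L-2}s_kz^k$ have unknown complex coefficients, and
define $\eta_\bullet$ and $\eta_\circ$ by~\eqref{eta} with $s$ in place of
$\sm$. The \textit{universal Bethe equations} are~\eqref{inversion} for
both colors and
\begin{equation}\label{Bethe}
  \frac{\partial}{\partial\gamma}\,
  \frac{\Delta_\bullet(\alpha,\beta,\gamma)}
       {\bar\Delta_\circ(\alpha,\beta,\gamma)}=0 .
\end{equation}

We let $\CM_f$ be the set of conjugacy classes of pairs of $f\times f$
matrices satisfying~\eqref{CM}. It is a smooth irreducible variety of
dimension $2f$ (see~\bref{lemma:CM}). For a point of $\CM_f$ and for a
Young diagram, we write
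\begin{equation*}
  \Gamma=\det(\alpha U+\beta V+\gamma),\qquad
  \ell_\lambda=\prod_{\square\in\lambda}
  \bigl(\alpha q^{c(\square)}-\beta q^{-c(\square)}\bigr).
\end{equation*}

\begin{Thm}\label{Thm:main}
Let $b=(\vartheta,P_\bullet,P_\circ)$ be nonresonant.
\begin{enumerate}
\item The eigenvalues of $\sm(z)$ in the regular representation of
  $\qwB_{m,n}$ are exactly the solutions of the universal Bethe
  equations.

\item For every solution, there are a unique \textup{label}
  $(\lambda,\mu)$, with $m-|\lambda|=n-|\mu|=f\geq0$, and a unique point
  of $\CM_f$ such that
  \begin{equation}\label{two-curves}
    \Delta_\bullet\propto\ell_\lambda\,\Gamma,\qquad
    \bar\Delta_\circ\propto\bar\ell_\mu\,\Gamma .
  \end{equation}
  As $b$ varies, the solutions with a given label form a variety
  $Y^{\lambda,\mu}$ isomorphic to a dense open subset of
  $\oC^\times\times\CM_f\times\oC^{|\lambda|+|\mu|}$, with $\vartheta$ as
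  the first coordinate.

\item A solution with label $(\lambda,\mu)$ has exactly one eigenvector
  in $\Sp{\lambda,\mu}$, up to a factor. Its root space there is free of
  rank one over the local ring of the fiber of $Y^{\lambda,\mu}\to\Base$.
  Any other eigenvalue on $\Sp{\lambda,\mu}$ has a label
  $(\tilde\lambda,\tilde\mu)$ with $\tilde\lambda\supsetneq\lambda$ and
  $\tilde\mu\supsetneq\mu$.

\item If $\vartheta^2\notin q^{2\oZ}$, there are no such other
  eigenvalues. The number of solutions with label $(\lambda,\mu)$,
  counted with their multiplicities in the fiber, is then
  $\dim\Sp{\lambda,\mu}$, and $\Bethe$ is a maximal commutative
  subalgebra of $\qwB_{m,n}$.
\end{enumerate}
\end{Thm}

The proof occupies the next three sections.

\subsubsection{Example}
Let $m=n=1$. On $\Sp{\emptyset,\emptyset}$, we have
\begin{equation*}
  p_1=\frac{[a_1/\vartheta]-[a_2]}{[\vartheta a_1]-[a_2]},\qquad
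  s(z)=-\{q\}\{\vartheta\},
\end{equation*}
and both $\Delta_\bullet$ and $\bar\Delta_\circ$ are proportional to
\begin{equation*}
  \alpha\bigl([a_2]-\vartheta^{-1}[a_1]\bigr)
  +\beta\bigl(\vartheta[a_1]-[a_2]\bigr)+\gamma\{\vartheta\}.
\end{equation*}
At the nonsemisimple points $\vartheta=\pm1$, this becomes a multiple of
$\alpha-\beta$. The label jumps to $(\square,\square)$, and the solution
merges with the other one, $s=0$.

\section{The identity of two curves}\label{sec:identity}
We now prove an operator form of~\eqref{Bethe}. In this section,
$\vartheta$ and the $a_i$ are generic and the colors may come in any
order. For the set $I$ of sites of one color, let
\begin{align}
  \DD(\phi)&=\frac{\det\bigl(p_i\,\phi(a_i)[qa_i]^k
    -\phi(a_i^{-1})[q/a_i]^k\bigr)_{i\in I,\;0\leq k<|I|}}
  {\prod_{i}\{a_i\}\prod_{i<j}([a_j]-[a_i])}\label{D-det}\\
  &=\sum_{\varepsilon\in\{\pm1\}^I}\;
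  \prod_i\frac{\phi(a_i^{\varepsilon_i})}{\{a_i^{\varepsilon_i}\}}\;
  \prod_{i<j}\omega(a_i^{\varepsilon_i}a_j^{\varepsilon_j})
  \prod_{\varepsilon_i=1}p_i .\label{D-sum}
\end{align}
The second line follows from the Vandermonde formula and
$[qx]-[qx']=\omega(xx')([x]-[x'])$. Evaluation at the points $a_i$
identifies $E$ with $\oC^I$. Hence, by~\eqref{eta-p}, the eigenvalues of
$\DD(\phi)$ are the determinants~\eqref{Delta}.

\begin{Thm}\label{Thm:identity}
If $\psi-\phi$ is a constant, then
\begin{equation*}
  F=\DD_\bullet(\phi)\DD_\circ(\bar\psi)-\DD_\bullet(\psi)\DD_\circ(\bar\phi)
\end{equation*}
is zero.
\end{Thm}

\subsection{Proof}
We use induction on $L$, the case $L=0$ being trivial. Inverting $a_i$ and
$p_i$ multiplies~\eqref{D-sum} by $p_i^{-1}$. By covariance, the traces
\begin{equation*}
  \tau_k=\tr\bigl(F^2p_1^{-1}\cdots p_L^{-1}\bigr)^k,\qquad k\geq1,
\end{equation*}
taken in the regular representation, are therefore invariant under the
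finite Weyl group. They are rational functions of the $a_i$, and we show
that they vanish. By invariance, the only possible poles that we need to
examine are at $a_1=\pm1$, at $a_1/a_2=1$ and $a_1/a_2=q^{-2}$ for equal
colors, and at $a_1/a_2=\vartheta^{-1}$ with site $1$ black and site $2$
white. We work at a generic point of each of these divisors.

\subsubsection{Coinciding points}
At $a_1=\pm1$, we have $p_1=1$ by~\eqref{unitarity}. At $a_1=a_2$, we have
$p_1=p_2$ because $R(1)=1$. In both cases, the determinant
in~\eqref{D-det} vanishes, and so $F$ is regular. All the $p_i^{\pm1}$ are
regular as well.

\subsubsection{Resonances}
On the two remaining divisors, the only singular factor is
$R_1(a_1/a_2)$. We can write
\begin{equation*}
  p_1=R_1(a_1a_2)\,G(a_1)\,R_1(a_1/a_2),\qquad
  p_2=R_1(a_2/a_1)\,R_1(a_1a_2)\,G(a_2),
\end{equation*}
where $G$ collects the crossings with sites $3,\dots,L$. So $p_2$ is
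regular, while $p_1p_2$ and the $p_k$ with $k\geq3$ are regular and
invertible. It suffices to show that $F$ is regular. Its only singular
part is the sum of the terms with $(\varepsilon_1,\varepsilon_2)=(1,-1)$.
This sum has the form $p_1F_0$ with $F_0$ regular, and $p_1$ has a simple
pole.

For equal colors, $F_0$ contains the factor $\omega(a_1/a_2)$, which
cancels the pole.

For different colors, the residue of $p_1$ factors through the cap $\ev$
on sites $1$ and $2$. We must therefore show that $\ev\circ F_0=0$ at
$a_2=\vartheta a_1$. For $k\geq3$, let $c_k=a_1$ if site $k$ is black and
$c_k=a_2^{-1}$ if it is white. We claim that
\begin{equation}\label{cap}
  \ev\circ p_k=\frac{\omega(c_k/a_k)}{\omega(c_ka_k)}\;p'_k\circ\ev,
\end{equation}
where the prime refers to the chain $3,\dots,L$. Indeed, strand $k$ passes
the capped pair twice. On each pass, we slide the later crossing around
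the cap by the rotation rule. The two crossings then have mutually inverse
arguments and cancel by~\eqref{unitarity}. In terms of the $\check R$, one
pass gives the factor $1$. The other gives $\omega(x)\omega(1/x)$, with
$x=a_k/a_1$ for a black site and $x=a_ka_2$ for a white one. Passing from
$\check R$ to $R$ divides this by $\omega(a_ka_j)\omega(a_k/a_j)$, with
$j=1$ or $2$ respectively. This gives~\eqref{cap}.

In $F_0$, site $k$ interacts with the pair through the factor
$\omega(c_ka_k^{\varepsilon_k})$. Combined with~\eqref{cap}, this gives
$\omega(c_k/a_k)$ for both values of $\varepsilon_k$. The pair itself
contributes $\phi(a_1)\bar\psi(a_2^{-1})=\phi(a_1)\psi(a_1)$ to the first
term of $F$, and the same to the second. Hence $\ev\circ F_0$ is a scalar
multiple of $F'\circ\ev$, which is zero by induction.

\subsubsection{Infinity}
We now know that $\tau_k$ is a Laurent polynomial in $a_1$. As
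$a_1\to\infty$, it follows from~\bref{JM-limit} and~\eqref{D-sum} that,
for the color of site $1$,
\begin{equation}\label{D-limit}
  \DD(\phi)\to q^{-k_1}(\alpha J_1-\beta)\,\DD'(\phi),
\end{equation}
where the prime now refers to the chain $2,\dots,L$. For the other color,
$\DD\to\DD'$. The factor in~\eqref{D-limit} does not involve $\gamma$, so
$F\to0$ by induction. Thus $\tau_k\to0$ as $a_1\to\infty$ and, by
invariance, as $a_1\to0$. Therefore all $\tau_k$ vanish and $F$ is
nilpotent. By~\bref{JM-limit} and covariance, the momenta are
simultaneously diagonalizable, and hence $F=0$.

\section{Solving the equations}\label{sec:solve}
In this section, we describe all one-color data in terms of the
Calogero--Moser space. We fix a datum $(P,\eta)$ of size $m$ and write
the map in~\eqref{Delta} as $\alpha\mathsf U+\beta\mathsf V+\gamma\mathsf Z$,
where
\begin{equation*}
  \mathsf Ug=\pi(zg^+),\qquad \mathsf Vg=\pi(z^{-1}g^+),\qquad
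  \mathsf Zg=\pi(g^+).
\end{equation*}

\subsection{The diagram of a datum}\label{diagram}
Since $P(z)$ and $P(q^2z)$ are coprime, the map $z\mapsto[qz]$ is
injective and unramified on the zeros of $P$. So $g\mapsto g^+$ maps
$\oC[A]_{<2m}$ bijectively onto $\Lau/P$. The subspace
\begin{equation*}
  W=\{g\in\oC[A]:\pi(g^+)=0\}
\end{equation*}
therefore has codimension $m$ and contains polynomials of all degrees
$\geq2m$. It has a monic basis $g_1,g_2,\dots$ with
\begin{equation*}
  \deg g_k=m+k-1-\lambda_k
\end{equation*}
for a Young diagram $\lambda$. We let $Y^\lambda_m$ be the variety of all
data with this diagram.

All data of size $m$ form a variety given by $m$ equations in an open
subset of $\oC^{3m}$. The set $Y^\lambda_m$ is the preimage of a Schubert
cell of codimension $|\lambda|$ under the morphism
$(P,\eta)\mapsto W\cap\oC[A]_{<2m}$ to the Grassmannian. Hence every
component of $Y^\lambda_m$ has dimension at least $2m-|\lambda|$, and the
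data in its closure have diagrams containing $\lambda$.

\begin{lemma}\label{lemma:basic}
The pair $(P,W)$ determines $\eta$. The maps
$\mathsf U,\mathsf V,\mathsf Z:\oC[A]_{<m}\to E$ satisfy
$\det\left(\begin{smallmatrix}\mathsf Z&\mathsf U\\
\mathsf V&\mathsf Z\end{smallmatrix}\right)\neq0$.
\end{lemma}

For the first assertion, $\ker\pi=W^++P\Lau$, and for $F$ in this kernel,
the product $\eta F=(F^*-F)/\{z\}$ is known. By~\eqref{inversion}, the
kernel contains $\eta^*$ and $1-z\eta^*$, which generate the unit ideal.

For the second, let $(g,h)$ be in the kernel of the block matrix, and put
$F=g^++zh^+$. Then $\pi(F)=\pi(z^{-1}F)=0$, and so $\pi(\Lau F)=0$. Since
$\pi(zF)-z\pi(F)=F^*$, it follows that $P$ divides $F$. But $F$ involves
only $z^{1-m},\dots,z^m$, and so $F=0$. This forces $g=h=0$.

\subsection{$Q$-functions}
With $z_j=q^{r+1-2j}z$ for $1\leq j\leq r$, we define
\begin{equation*}
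  \Wr(h_1,\dots,h_r)=\frac{\det\bigl(h_k(z_j)\bigr)}
  {\prod_{i<j}([z_j]-[z_i])},\qquad
  \Pi_r(z)=\prod_{j=1}^{r-1}P(q^{r-2j}z).
\end{equation*}
For monic polynomials $h_k$ in $A$ of distinct degrees $d_k$, the
Wronskian is a polynomial in $A$ of degree $\sum d_k-\binom r2$. Its
leading coefficient is $\prod_{i<j}\{q^{d_j-d_i}\}/\{q^{j-i}\}\neq0$.

We set $Q_0=P$, and for $r\geq1$, we let $Q_r$ be the monic multiple of
the rational function $\Wr(g_1,\dots,g_r)/\Pi_r$ of $A$. Its degree is
$D_r=m-\lambda_1-\dots-\lambda_r$.

\begin{lemma}\label{lemma:Wr}
There is a constant $C\neq0$ such that, whenever $r\geq1$ and
$\lambda_{r+1}=0$,
\begin{equation*}
  \Delta\bigl(q^r,q^{-r},-[w]\bigr)
  =\pm\,C\,\frac{\Wr(g_1,\dots,g_r)(w)}{\Pi_r(w)} .
\end{equation*}
\end{lemma}

To prove this, we put $h_r=\prod_{j=1}^r(A-[q^{r+1-2j}w])$. Comparing
zeros and leading terms shows that $h_r^+=h_{r-1}\cdot([q^rz]-[w])$. We
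calculate the determinant of
\begin{equation*}
  \oC[A]_{<m+r}\to E\oplus\oC[A]/h_r,\qquad
  g\mapsto(\pi(g^+),\;g\bmod h_r),
\end{equation*}
in two bases of monic polynomials. The first basis consists of the $A^j$
with $j<r$ and the $h_rA^j$ with $j<m$. It gives
$\pm\det(h_{r-1}|_E)\,\Delta(q^r,q^{-r},-[w])$, and
$\det(h_{r-1}|_E)=\pm\Pi_r(w)$. The second basis consists of
$g_1,\dots,g_r$ and the $m$ monomials whose degrees do not occur in $W$.
It gives $\pm C\Wr(g_1,\dots,g_r)(w)$, where $C\neq0$ is the determinant
of $g\mapsto\pi(g^+)$ on these monomials.

\begin{Lemma}\label{lemma:factor}
We have $f=m-|\lambda|\geq0$ and $\Delta\propto\ell_\lambda\Gamma$ for a
unique point $(U,V)\in\CM_f$. Whenever $r\geq1$ and $\lambda_{r+1}=0$,
\begin{equation}\label{Q-flow}
  Q_r=\det\bigl(A-q^rU-q^{-r}V\bigr).
\end{equation}
\end{Lemma}

\subsubsection{A rank condition}
To any three linear maps $\mathsf U,\mathsf V,\mathsf Z$ between two
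$m$-dimensional spaces, we attach the $3m\times3m$ matrix
\begin{equation*}
  \mathsf M(u,v,x)=\bigl(\mathsf Zu-\mathsf Ux,\ \ \mathsf Zv-\mathsf Vx,
  \ \ \mathsf Uv-q^2\mathsf Vu-(1-q^2)\mathsf Zx\bigr).
\end{equation*}
If $\mathsf Z=1$, its rank is
$2m+\rk(\mathsf{UV}-q^2\mathsf{VU}-1+q^2)$. We claim that
$\rk\mathsf M\leq2m+1$ for our triple.

The claim makes sense for every monic $P$ and every $\oC[A]$-linear map
$\pi:\Lau\to\oC[A]/P$. These pairs form an affine space, in which
$\mathsf Z$ is invertible on a nonempty open set (take for $\pi$ the
evaluation at $m$ generic points). So we may assume that $\mathsf Z=1$.
Then $A$ acts on $E$ as $\mathsf U+\mathsf V$. For $g$ in the hyperplane
$\deg g<m-1$, the identities $[qz]=qz+q^{-1}z^{-1}$ and
$z[qz]=qAz-\{q\}$ give
\begin{equation*}
  \mathsf U(q\mathsf U+q^{-1}\mathsf V)g
  =q(\mathsf U+\mathsf V)\mathsf Ug-\{q\}g .
\end{equation*}
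That is, $(\mathsf{UV}-q^2\mathsf{VU}-1+q^2)g=0$, which proves the claim.

\subsubsection{Splitting off lines}
Consider any triple with $\rk\mathsf M\leq2m+1$ and $\Delta\neq0$; by
\bref{lemma:Wr}, ours is one. Since $\Delta\neq0$, every subspace $G$
satisfies $\dim(\mathsf UG+\mathsf VG+\mathsf ZG)\geq\dim G$. If equality
holds, the triple is block triangular with square diagonal blocks.

Suppose that $k=\dim\ker\mathsf Z>0$. Let $j$ be the dimension of the part
of $\ker\mathsf M$ where $x=0$. This part is the kernel of
$(u,v)\mapsto\mathsf Uv-q^2\mathsf Vu$ on $(\ker\mathsf Z)^2$.
\begin{itemize}
\item If $j\geq k$, we take $G=\ker\mathsf Z$. Then
  $\dim(\mathsf UG+\mathsf VG)=2k-j\leq k$.
\item If $j<k$, we take for $G$ the projection of $\ker\mathsf M$ to the
  $x$ component. Then $\dim G\geq m-1-j\geq m-k$, and all three maps send
  $G$ into $\im\mathsf Z$, which has dimension $m-k$.
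\end{itemize}
In both cases, the triple is block triangular, and $\mathsf Z=0$ on a
diagonal block of size $k$. The determinant of this block is nonzero and
depends only on $\alpha$ and $\beta$. Its matrix $\mathsf M$ has rank
$2k$, because some combination of $\mathsf U$ and $\mathsf V$ is
invertible on it. The other block therefore has
$\rk\mathsf M\leq2(m-k)+1$, and we can repeat the argument.

We end with a block, of some size $f$, on which $\mathsf Z$ is invertible.
Set $U=\mathsf Z^{-1}\mathsf U$ and $V=\mathsf Z^{-1}\mathsf V$ on it. The
determinant in~\bref{lemma:basic} is the product of those of the blocks,
and so $\det(1-UV)\neq0$. Thus $(U,V)\in\CM_f$ and
$\Delta=\ell(\alpha,\beta)\,\Gamma$, where $\ell$ is a form of degree
$m-f$.

\subsubsection{The end of the proof of~\bref{lemma:factor}}
We compare the leading terms in~\bref{lemma:Wr} for large $r$. The degrees
give $f=m-|\lambda|$. The leading coefficient of the Wronskian is
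\begin{equation*}
  \prod_{i<j\leq r}\frac{\{q^{\lambda_i-\lambda_j+j-i}\}}{\{q^{j-i}\}}
  =\frac{\ell_\lambda(q^r,q^{-r})}
  {\prod_{\square\in\lambda}\{q^{\mathrm{hook}(\square)}\}},
\end{equation*}
by the hook-content formula. Hence $\ell/\ell_\lambda$ takes the same
value at $(q^r,q^{-r})$ for infinitely many $r$, and is constant.
Equation~\eqref{Q-flow} now follows from~\bref{lemma:Wr}, and uniqueness
from~\bref{lemma:CM}.

\begin{Lemma}\label{lemma:coordinates}
There are $|\lambda|$ regular functions on $Y^\lambda_m$ that, together
with $(U,V)$, define an open embedding
$Y^\lambda_m\to\CM_f\times\oC^{|\lambda|}$.
\end{Lemma}

\subsubsection{}
We reconstruct the $Q_r$ by descending induction. Put $W_0=W$, and let
$W_r$ be the space of all $\Wr(g_1,\dots,g_r,g)/\Pi_{r+1}$ with $g\in W$.
The degrees of its nonzero elements are $D_r+j-1-\lambda_{r+j}$ with
$j\geq1$, and its lowest element is $Q_{r+1}$. The Desnanot--Jacobi
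identity states that
\begin{equation*}
  \Wr\bigl(\Wr(G,g),\Wr(G,h)\bigr)\propto\Wr(G)\Wr(G,g,h)
\end{equation*}
for any list $G$. Also, $\Pi_r^+\Pi_r^-=\Pi_{r-1}\Pi_{r+1}$, with
$\Pi_0=1/P$. Hence
\begin{equation}\label{Darboux}
  \Wr(Q_r,W_{r-1})=Q_{r-1}W_r .
\end{equation}
On rational functions of $A$, the kernel of $\Wr(Q_r,\cdot)$ is
$\oC Q_r$. So the span of the $j$ lowest elements of $W_{r-1}$ is
determined by $Q_{r-1}$, $Q_r$, and the span of the $j-1$ lowest elements
of $W_r$. By induction on $j$, each $W_r$ is determined by
$Q_r,Q_{r+1},\dots$.

\subsubsection{}
Suppose that $Q_r,Q_{r+1},\dots$ are known. For $h\in W_r$,
Eq.~\eqref{Darboux} gives
\begin{equation*}
  \frac{\{z\}\,Q_{r-1}\,h}{Q_r^+Q_r^-}
  =\Bigl(\frac g{Q_r}\Bigr)^{\!+}-\Bigl(\frac g{Q_r}\Bigr)^{\!-}
\end{equation*}
for some $g\in W_{r-1}$. The expansion of the right-hand side at
$z=\infty$ has no constant term. This is a linear condition on $Q_{r-1}$,
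so it also holds for the difference of two candidates for $Q_{r-1}$. If
this difference is nonzero and has degree $d$, then $d+\deg h+1\neq2D_r$
for all $h$. Thus
\begin{equation*}
  d<D_r+\lambda_r,\qquad d\neq D_r+\lambda_{r+j}-j\quad(j\geq1).
\end{equation*}
Exactly $\lambda_r$ integers $d$ satisfy these conditions. Hence
$Q_{r-1}$ is determined by the coefficients of these $\lambda_r$ powers
$A^d$ in its expansion at infinity. We take these coefficients, for all
$r$, as the $|\lambda|$ functions.

\subsubsection{}
The point $(U,V)$ gives the $Q_r$ for large $r$, by~\eqref{Q-flow}. The
$|\lambda|$ functions then give all the $Q_r$, hence $P$ and $W$, and
hence $\eta$. The coefficients of $\Gamma$ are regular on $Y^\lambda_m$,
so by~\bref{lemma:CM}, our map is a morphism. We have thus obtained an
injective morphism to a smooth irreducible variety of dimension
$2m-|\lambda|$. By~\bref{diagram}, every component of $Y^\lambda_m$ is
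dominant. By injectivity, there is at most one component, and it maps
birationally. Zariski's main theorem now proves~\bref{lemma:coordinates}.

\section{Completeness}\label{sec:complete}
We prove Theorem~\bref{Thm:main} by comparing two varieties of the same
dimension. Both lie in the space of tuples $(b,\eta_\bullet,\eta_\circ)$,
which is a vector bundle over $\Base$.

\subsection{The variety of solutions}\label{solutions}
Take any two data, not assumed to come from a Laurent polynomial $s(z)$.
By~\bref{lemma:factor}, $\Delta_\bullet\propto\ell_\lambda\Gamma_\bullet$
and $\Delta_\circ\propto\ell_\mu\Gamma_\circ$. Both $\Gamma_\bullet$ and
$\bar\Gamma_\circ$ are monic in $\gamma$, so~\eqref{Bethe} is equivalent
to $\Gamma_\bullet=\bar\Gamma_\circ$. This gives~\eqref{two-curves}.

The map $\Gamma\mapsto\bar\Gamma$ is induced by the automorphism
$(U,V)\mapsto(\vartheta^{-1}V^{\mathsf T},\vartheta U^{\mathsf T})$ of
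$\CM_f$. By~\bref{lemma:coordinates}, the pairs of data that
satisfy~\eqref{Bethe} and have diagrams $(\lambda,\mu)$ therefore form an
open subset
\begin{equation*}
  Y\subset\oC^\times\times\CM_f\times\oC^{|\lambda|+|\mu|}.
\end{equation*}
If nonempty, $Y$ is smooth and irreducible of dimension $L+1$.

\subsection{The spectral variety}\label{spectral}
The variety $\Base$ is the quotient of the space of nonresonant
$(\vartheta,a_1,\dots,a_L)$ by the group of color-preserving permutations
and inversions. By~\bref{momenta}, this group acts on the trivial bundle
with fiber $\Sp{\lambda,\mu}$. The action is regular by nonresonance, and
it commutes with $\sm(z)$.

The stabilizer of a point is generated by reflections. Each of them is
conjugate to $\sigma_1$ acting on two identical sites or to $\sigma_L$,
and so acts trivially on the fiber. The bundle therefore descends to a
vector bundle $\mathscr M$ on $\Base$, with the same fibers and the same
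action of $\sm(z)$.

The coefficients of $\sm(z)$ generate a finite torsion-free
$\oC[\Base]$-algebra of endomorphisms of $\mathscr M$. Let $\Sigma$ be its
spectrum. It is a closed subscheme of the space of tuples, and its points
over $b$ are the eigenvalues on $\Sp{\lambda,\mu}$. The generic spectrum
is simple by~\bref{JM-limit}. Hence $\Sigma$ is reduced, each of its
components maps onto $\Base$, and $\mathscr M$ has rank one on each
component. By~\eqref{eta-p} and~\bref{Thm:identity}, the Bethe equations
hold on a dense subset of $\Sigma$, and hence everywhere on it.

\subsection{Comparison}
Fix $\vartheta$ with $\vartheta^2\notin q^{2\oZ}$. No linear factor of an
$\ell_{\tilde\lambda}$ is then proportional to a linear factor of an
$\bar\ell_{\tilde\mu}$. A diagram is determined by its contents, so the
ratio $\Delta_\bullet/\bar\Delta_\circ$, taken up to a constant,
determines the label.

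In the Jucys--Murphy limit, the calculation that gave~\eqref{D-limit}
shows that this ratio tends to a constant times
\begin{equation*}
  \prod_{i\ \text{black}}(\alpha J_i-\beta)\Big/
  \prod_{i\ \text{white}}(\vartheta\beta J_i-\vartheta^{-1}\alpha).
\end{equation*}
We substitute the eigenvalues from~\bref{specht}. A box that is added and
later removed contributes $\alpha\vartheta^{-2}q^{-2c}-\beta$ to the
numerator and a proportional factor to the denominator. What remains is
$\ell_\lambda/\bar\ell_\mu$. There are finitely many labels, so near the
limit, all eigenvalues on $\Sp{\lambda,\mu}$ have label $(\lambda,\mu)$.

Thus $Y$ contains a Zariski dense subset of every component of $\Sigma$.
Both varieties have dimension $L+1$ and $Y$ is irreducible, and therefore
\begin{equation*}
  \Sigma=\overline Y .
\end{equation*}
In particular, every point of $Y$ comes from an eigenvalue $s(z)$, and
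$Y=Y^{\lambda,\mu}$. Every simple module is a quotient of a Specht module.
This proves (1) and~(2).

\subsection{Multiplicities}
The set $Y$ is locally closed and hence open in $\Sigma$. At $y\in Y$, the
local ring of $\Sigma$ is therefore regular of dimension $L+1$. The module
$\mathscr M_y$ has depth $L+1$ because $\mathscr M$ is locally free over
$\Base$. By the Auslander--Buchsbaum formula, it is free, of rank one. So
the root space is free of rank one over the local ring of the fiber. This
ring is an Artinian complete intersection, and so has a one-dimensional
socle. The socle is the eigenspace.

The relation
\begin{equation}\label{ratio}
  \Delta_\bullet/\bar\Delta_\circ\propto\ell_\lambda/\bar\ell_\mu
\end{equation}
holds on $Y$ and hence on all of $\Sigma$. By~\bref{diagram}, a point of
$\Sigma\setminus Y$ has diagrams containing $\lambda$ and $\mu$. They
exceed them by the same positive number of boxes. This proves~(3).

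If $\vartheta^2\notin q^{2\oZ}$, then \eqref{ratio} rules out such points.
In that case, the algebra is the product of the
$\mathrm{End}\,\Sp{\lambda,\mu}$, the spectra on different factors are
disjoint, and $\Bethe$ has a cyclic vector in each $\Sp{\lambda,\mu}$. So
$\Bethe$ is its own centralizer. This completes the proof
of~\bref{Thm:main}.

\subsubsection{Example}
Let $m=n$, $\lambda=\mu=\emptyset$, and $\vartheta^2\notin q^{2\oZ}$. The
eigenvalues correspond bijectively to the points of $\CM_m$ with
\begin{equation*}
  \det(A-U-V)=P_\bullet,\qquad
  \det(A-\vartheta U-\vartheta^{-1}V)=P_\circ .
\end{equation*}
Indeed, these equations hold on $Y$ because
$\mathsf U+\mathsf V=A\mathsf Z$. At a fixed $\vartheta$, the variety $Y$
is finite over the base. It is therefore closed, as well as open, in the
irreducible set of all $(U,V)$ for which the two determinants are
nonresonant.

\section{Special parameter values}\label{sec:special}
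We now fix $\vartheta$ with $\vartheta^2=q^{2N}$, $N\in\oZ$, and follow
the solutions into the simple modules. A subscript $\vartheta$ on a
variety denotes its fiber over this value.

\subsection{Cups}\label{cups}
Let $\Irr{\lambda,\mu}$ be the simple head of $\Sp{\lambda,\mu}$; we set it
to zero in the exceptional case $N=0$, $m=n>0$, $\lambda=\mu=\emptyset$.
Consider the sets $I_\wedge=\{\lambda_k-k+1\}_{k\geq1}$ and
$I_\vee=\{k-N-\mu_k\}_{k\geq1}$. We mark an integer by $\wedge$ or $\vee$
if it lies in the corresponding set only. We then repeatedly join
neighboring pairs $\vee\wedge$ by \textit{cups}, skipping the integers
that are unmarked or already joined. Let $d=d(\lambda,\mu)$ be the number
of cups.

We use two known facts. They were proved for the classical walled Brauer
algebra in~\cite{CD,BS}, and carry over to $q$ not a root of unity by
Brundan's equivalence between the oriented skein and oriented Brauer
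categories~\cite{Br}.
\begin{itemize}
\item[(a)] $\Irr{\lambda,\mu}$ occurs once in each of the $2^d$ Specht
  modules whose labels are obtained by swapping the two marks on some of
  the cups, and occurs in no other Specht module.
\item[(b)] The endomorphism ring of its projective cover is
  $\oC[x_1,\dots,x_d]/(x_1^2,\dots,x_d^2)$.
\end{itemize}
We also need the following consequence of the cup calculus of~\cite{BS}.

\begin{lemma}\label{lemma:disjoint}
Nonisomorphic simple modules have no common joint eigenvalue of the $J_i$.
\end{lemma}

In the free abelian group on labels, let $B_{\lambda,\mu}$ be the sum of
the $2^d$ labels in~(a). Consider the operators that move an element of
$I_\wedge$ or of $I_\vee$ from $i$ to $i+1$, summed over the possible
ways, and the operators of the reverse moves. By~\bref{specht}, the
multiplicities of a joint eigenvalue in the Specht modules are the
coefficients of a monomial in these operators applied to
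$B_{\emptyset,\emptyset}$. By~(a), its multiplicities in the simple
modules are the coefficients of the same vector in the basis
$B_{\lambda,\mu}$.

Each operator sends a basis vector to a multiple of a single basis vector.
Indeed, it acts by zero, shifts a mark, creates a cup, or removes two
adjacent marks when they differ and gives zero when they agree. In the
last case, it removes two unjoined marks, moves an unjoined mark along a
cup, merges two cups, or removes a cup with the factor~$2$. This proves
the lemma.

\begin{Thm}\label{Thm:special}
Let $\vartheta^2=q^{2N}$. Over $\Base_\vartheta$, the set of eigenvalues
on $\Irr{\lambda,\mu}$ is the closure of $Y^{\lambda,\mu}_\vartheta$. For
$b$ in a dense open subset of $\Base_\vartheta$, the following hold.
\begin{enumerate}
\item The spectrum on $\Irr{\lambda,\mu}$ is simple and consists exactly
  of the solutions with label $(\lambda,\mu)$.

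\item $\Bethe$ is a maximal commutative subalgebra of $\qwB_{m,n}$. Its
  local ring at a solution with label $(\lambda,\mu)$ is
  $\oC[x_1,\dots,x_d]/(x_1^2,\dots,x_d^2)$, with $d=d(\lambda,\mu)$. For
  all but finitely many $z$, the largest Jordan cell of $\tm(z)$ on the
  corresponding root space of the regular representation has size $d+1$.

\item For $\vartheta=q^{M-M'}$, the eigenvalues on the mixed tensor space
  of $U_qg\ell(M|M')$ are exactly the solutions whose labels satisfy
  $\lambda_{k+1}+\mu_{M-k+1}\leq M'$ for some $0\leq k\leq M$.
\end{enumerate}
\end{Thm}

\subsection{Proof}
\subsubsection{Simple modules}
The composition factors of $\Sp{\lambda,\mu}$ other than
$\Irr{\lambda,\mu}$ have larger diagrams. By~\bref{Thm:main}(3), so do all
eigenvalues on these factors. Hence every solution with label
$(\lambda,\mu)$ occurs in $\Irr{\lambda,\mu}$.

As in~\bref{spectral}, the eigenvalues on $\Irr{\lambda,\mu}$ form a
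variety whose components are finite over $\Base_\vartheta$ and map onto
it. This variety is covered by the sets
$Y^{\tilde\lambda,\tilde\mu}_\vartheta$, each of which is empty or
irreducible of dimension $L$. So each component is the closure of one of
them. If a label $(\tilde\lambda,\tilde\mu)\neq(\lambda,\mu)$ occurred in
this way, then two simple modules would have a common eigenvalue for all
inhomogeneities. The limit in~\bref{JM-limit} would then
contradict~\bref{lemma:disjoint}. This proves the first assertion.

The variety $Y^{\lambda,\mu}_\vartheta$ is smooth, so its generic fiber
over $\Base_\vartheta$ is reduced. Its boundary has dimension less than
$L$. Statement~(1) now follows from~\bref{Thm:main}(3).

\subsubsection{Jordan cells}
Let $e\in\Bethe$ be the idempotent of a solution. By~(1), it has rank one
on $\Irr{\lambda,\mu}$ and is zero on the other simple modules. So it is
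primitive, and $e\,\qwB_{m,n}\,e$ is the ring in~\bref{cups}(b). We show
that this ring is $e\Bethe$.

We replace $\vartheta$ by $\vartheta\exp(h)$ and work over
$\mathscr O=\oC[[h]]$, lifting $e$ to an idempotent of the deformed
$\Bethe$. By~\bref{cups}(a), the action on the Specht modules gives
inclusions
\begin{equation*}
  e\Bethe\subset e\,\qwB_{m,n}\,e\subset\mathscr O^{2^d}.
\end{equation*}
The factors on the right are indexed by the sets of swapped cups. Let
$\epsilon_j\in\mathscr O^{2^d}$ be the indicator that the $j$th cup is
swapped.

For generic numbers $\alpha,\beta,\gamma$, the determinants
$\Delta_\bullet$ and $\bar\Delta_\circ$ are units of the local ring
$e\Bethe$. So this ring contains
$\partial_\alpha\log(\Delta_\bullet/\bar\Delta_\circ)$. Swapping a cup
with ends $i_1<i_2$ multiplies the ratio~\eqref{ratio}, up to a constant,
by
\begin{equation*}
  \prod_{i_1\leq i<i_2}
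  \frac{\alpha q^{2i}\exp(-2h)-\beta}{\alpha q^{2i}-\beta}.
\end{equation*}
Hence the logarithmic derivative is a scalar plus
$\sum_jh\epsilon_j\bigl(\varphi_j+O(h)\bigr)$, where
\begin{equation*}
  \varphi_j=\sum_{i_1\leq i<i_2}\frac{2\beta q^{2i}}{(\alpha q^{2i}-\beta)^2}.
\end{equation*}
The functions $\varphi_j$ are linearly independent because the cups have
different left ends. Therefore $h\epsilon_j\in e\Bethe$ for all $j$, and
the colength of $e\Bethe$ in $\mathscr O^{2^d}$ is at most
$\sum_kk\binom dk$.

On the other hand, $e\,\qwB_{m,n}\,e$ is spanned by the squarefree
monomials in lifts of the $x_j$. These lifts are nilpotent modulo $h$, so
they lie in $h\mathscr O^{2^d}$. The colength of $e\,\qwB_{m,n}\,e$ is
thus at least $\sum_kk\binom dk$, and the two rings coincide.

We return to $h=0$. The centralizer of $\Bethe$ lies in the sum of the
rings $e\,\qwB_{m,n}\,e$, which is $\Bethe$. The coefficients of
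$e\,\sm(z)$ generate $e\Bethe$, so for all but finitely many $z$, the
linear part of $e\,\sm(z)$ involves every $x_j$. The $d$th power of its
nilpotent part is then nonzero, and the next power is zero. This
proves~(2).

\subsubsection{Tensor spaces}
On the mixed tensor space, the matrices of the $J_i$ are Laurent
polynomials in $q$, and $(J_i-1)/(q^2-1)$ tends to the classical
Jucys--Murphy element as $q\to1$. The joint eigenvalues of the $J_i$ are
tuples $(q^{2c_1},\dots,q^{2c_L})$ with integer $c_i$. The tuples $(c_i)$
that occur are therefore the classical joint eigenvalues.
Lemma~\bref{lemma:disjoint} and its proof apply equally in the classical
case, so the same simple modules occur in the quantum and the classical
tensor spaces. By~\cite{CW,BS}, the simple modules in the classical space
are those whose labels satisfy the inequality in~(3). Statement~(3) now
follows from~(1).

\section{Outlook}
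We have solved the universal chain in terms of equations in which the rank
is a parameter. At an integer rank, the same equations serve all chains
with a given $M-M'$: for generic inhomogeneities, a particular chain
selects its solutions by their labels.

Several questions remain. We have excluded roots of unity and resonant
inhomogeneities, and we have given no formula for the eigenvectors. At the
nonsemisimple points, Theorem~\bref{Thm:main} and the first assertion of
Theorem~\bref{Thm:special} cover the homogeneous chain, but we have found
the Jordan cells only for generic inhomogeneities. For special ones, the
closures of different $Y^{\lambda,\mu}_\vartheta$ can meet, and finding
the Jordan structure there calls for a description of these intersections.

\appendix
\section{The $q$-Calogero--Moser space}
Smoothness and irreducibility are familiar properties of spaces of this
kind (cf.~\cite{Wi,Ob}). We prove them together with the embedding that we
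need.

\begin{Lemma}\label{lemma:CM}
$\CM_f$ is a smooth irreducible variety of dimension $2f$. The map
$(U,V)\mapsto\det(\alpha U+\beta V+\gamma)$ is an isomorphism of $\CM_f$
onto a locally closed subvariety of the space of forms.
\end{Lemma}

Let $\mathsf X$ be the affine variety of quadruples $(U,V,v,w)$, where $v$
is a column and $w$ is a row, such that
\begin{equation}\label{moment}
  UV-q^2VU=1-q^2+vw .
\end{equation}
Let $\mathsf X^\circ\subset\mathsf X$ be the open set where
$\det(1-UV)\neq0$. We may assume $f\geq1$.

\subsubsection{Smoothness}
Suppose that $vw=0$ on a space of dimension $k>0$. Then
$1-UV=q^2(1-VU)$, and taking determinants gives $\det(1-UV)=0$, since
$q^{2k}\neq1$. A block triangular matrix of rank at most one has a zero
diagonal block. Hence, on $\mathsf X^\circ$, the pair $(U,V)$ is
irreducible and $vw\neq0$. So $GL_f$ acts freely, with quotient $\CM_f$.

Let a matrix $T$ be orthogonal, under the trace form, to the image of the
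differential of~\eqref{moment}. Then $TU=q^2UT$, $VT=q^2TV$, and $Tv=0$.
The kernel of $T$ is an invariant subspace containing $v$, and so $T=0$.
Thus $\mathsf X^\circ$ is smooth of dimension $f^2+2f$, and $\CM_f$ is
smooth of dimension $2f$.

\subsubsection{The embedding}
The $GL_f$ invariants on $\mathsf X$ are generated by the $\tr S$ and the
$wSv$, where $S$ is a word in $U$ and $V$. We give degree one to each of
the four letters. Let $\mathscr R$ be the algebra generated by the
coefficients of all $\tr H^k$, where $H=\alpha U+\beta V$, or equivalently
by the coefficients of $\Gamma$. It suffices to show that $\mathscr R$
contains all the generators. This is clear in degree one.

Suppose that it holds in degrees less than $k$, where $k\geq2$.
By~\eqref{moment}, a generator $wSv$ of degree $k$ then depends, modulo
$\mathscr R$, only on the image of $S$ in the quantum plane $UV=q^2VU$.
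Put $H'=\alpha U+q^2\beta V$, so that $UH-H'U=\beta(1-q^2+vw)$. Then
\begin{equation*}
  \tr UH^{k-1}-\tr UH'^{\,k-1}\equiv
  \beta\,w\Bigl(\sum_{i+j=k-2}H^jH'^{\,i}\Bigr)v\pmod{\mathscr R}.
\end{equation*}
The left-hand side has coefficients in $\mathscr R$, because
$k\tr UH^{k-1}=\partial_\alpha\tr H^k$. In the quantum plane, we have
$\sum H^jH'^{\,i}U=\partial_\alpha H^{k-1}$. No $q$-binomial coefficient
vanishes, so the coefficient of $\alpha^i\beta^j$ in the sum is a nonzero
multiple of $U^iV^j$. Thus all $wSv$ of degree $k$ lie in $\mathscr R$.

It follows that a generator $\tr S$ of degree $k$ also depends, modulo
$\mathscr R$, only on the image of $S$ in the quantum plane. Expanding
$\tr H^k$ shows that it lies in $\mathscr R$.

\subsubsection{Irreducibility}
We first show that the ring of invariants is finite over the subring
generated by the characteristic polynomials of $U$ and $V$. Passing to the
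associated graded ring, it suffices to show that all invariants of
positive degree vanish when $U$ and $V$ are nilpotent and $UV-q^2VU=vw$.

We use a standard argument for commutators of rank one (cf.~\cite{La}). If
$w$ vanishes on $\ker U$, then $\ker U$ is $V$-invariant. Otherwise,
$v\in\im U$, and $\im U$ is $V$-invariant. Unless $U=0$, we obtain a
proper nonzero invariant subspace. By induction, $U$ and $V$ are
simultaneously strictly triangular, and hence so is $vw$. All the
invariants then vanish.

Each component of $\CM_f$ has dimension $2f$, so it dominates the space of
pairs of characteristic polynomials. It therefore meets the open set where
$U$ has distinct eigenvalues $u_i$ with $u_i\neq q^2u_j$ for all $i$ and
$j$. On this set, we can take
\begin{equation*}
  U=\mathrm{diag}(u_i),\qquad
  V_{ij}=\frac{(1-q^2)\delta_{ij}+v_iw_j}{u_i-q^2u_j}.
\end{equation*}
The set is thus the image of an open subset of $\oC^{3f}$, and is
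irreducible. This proves~\bref{lemma:CM}.

\end{document}
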